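\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\ALCO}{\ensuremath{\mathcal{ALCO}}}
\newcommand{\ALCOu}{\ensuremath{\mathcal{ALCO}_u}}
\newcommand{\ALCOud}{\ensuremath{\mathcal{ALCO}_u^{\iota}}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\ELOu}{\ensuremath{\mathcal{ELO}_u}}
\newcommand{\ELOud}{\ensuremath{\mathcal{ELO}_u^{\iota}}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Fmc}{\mathcal{F}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\cut}{\triangleleft}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
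\newcommand{\TwoExpTime}{\textsc{2ExpTime}}

\title{Referring Expressions in Free Description Logics:\\
A Short Proof of the Complexity Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{referring expression} for an individual is a concept, over a
prescribed signature, that an ontology forces to hold of that individual
and of nothing else. Artale, Mazzullo, Ozaki and Wolter determined how
hard it is to decide whether one exists in the free description logics
\ALCOud{} and \ELOud. Depending on the languages, the problem is in
\PTime, \ExpTime-complete, \TwoExpTime-complete, or undecidable. We give
a short proof of their whole classification from classical facts. Three
axioms eliminate a definite description without leaving \ELOu, so no new
reasoning calculus is needed. The \TwoExpTime{} upper bound becomes one
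satisfiability test. The matching lower bound and the undecidability
result, previously derived from constructions in other papers, are
proved directly with a few axiom schemes each.
\end{abstract}

\section{Introduction}

An object can be identified by a name, such as `Neptune', or by a
\emph{definite description}, such as `the planet that has Triton as a
moon'. Either kind of phrase may fail to identify anything, as `Vulcan'
does. The \emph{free description logics} (free DLs) of Artale, Mazzullo,
Ozaki and Wolter~\cite{AMOW} have both kinds of term and allow for this
failure. Their central problem is whether a name can be traded for a
\emph{referring expression} (RE) in a given vocabulary. For example,
under the ontology
\[
 \{\mathsf{vulcan}\}\sqsubseteq\bot,\qquad
 \{\mathsf{neptune}\}\equiv
 \mathsf{Planet}\sqcap\exists\mathsf{hasMoon}.\{\mathsf{triton}\},
\]
the name $\mathsf{neptune}$ has an RE over
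$\{\mathsf{Planet},\mathsf{hasMoon},\mathsf{triton}\}$ but none over
$\{\mathsf{Planet}\}$.

The main theorem of~\cite{AMOW}, restated as Theorem~\ref{thm:main}
below, classifies this problem for five pairs of languages. Its proof has
four substantial components: a completion calculus for \ELOud, a mosaic
elimination procedure for \ALCOud, a \TwoExpTime-hardness theorem
imported from~\cite{AJMOW}, and an undecidability construction imported
from~\cite{BLRWZ}. We prove the full theorem, on partial and on total
interpretations, and replace all four.

First, a description $\iota D$ can be eliminated by placing \emph{two}
fresh individuals in $D$ and asking whether they coincide. This takes no
negation, so one translation serves both logics and the calculus is not
needed. Second, the absence of an \ALCOud{} RE is expressed by a
classical ontology of exponential size. One axiom of that ontology
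accounts for the descriptions that an RE may contain, and no elimination
procedure is needed. Third, for the lower bound we never write out a
machine configuration. An element holds one tape cell, and one edge
performs a whole machine step. Fourth, undecidability comes from a
question about regular languages, and a single tree provides all the
countermodels.

Several ideas of the earlier proofs survive in ours.
Section~\ref{sec:related} says which.

\section{Free Description Logics}

We recall the logics of~\cite{AMOW} and list the results that we use
without proof.

\subsection{Syntax}

Let $A$, $r$ and $a$ range over concept, role and individual names, and
let $u$ be the universal role. The \emph{terms} and \emph{concepts} of
\ALCOud{} are given by
\[
 \tau::=a\mid\iota C,\qquad
 C::=\top\mid A\mid\{\tau\}\mid\neg C\mid C\sqcap C\mid
 \exists r.C\mid\exists u.C ,
\]
with the usual abbreviations $\bot$, $\sqcup$, $\Rightarrow$,
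$\Leftrightarrow$, $\forall$. The fragment \ELOud{} has $\bot$ but no
other use of negation. Omitting $\iota$ gives \ALCOu{} and \ELOu. An
\emph{ontology} is a finite set of \emph{concept inclusions} (CIs)
$C\sqsubseteq D$ and \emph{assertions} $C(\tau)$, $r(\tau_1,\tau_2)$. A
\emph{signature} $\Sigma$ is a finite set of names. An $\Lmc(\Sigma)$
concept is an $\Lmc$ concept whose names lie in $\Sigma$; it may always
use $u$.

\subsection{Semantics}

A \emph{total interpretation} is an interpretation in the classical
sense. A \emph{partial interpretation} $\Imc$ may leave individual names
undefined. The term $\iota C$ \emph{denotes} $d$ if $C^\Imc=\{d\}$, and
otherwise does not denote. The set $\{\tau\}^\Imc$ consists of the
element denoted by $\tau$, and is empty if there is none. The other
constructors have their usual meaning. An assertion, or an atom of
first-order logic with equality (FO), is false if one of its terms does
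not denote. A name \emph{denotes w.r.t.}~$\Omc$ if it denotes in all
models of~$\Omc$.

An \emph{$\Lmc(\Sigma)$ definition} of a concept $T$ under $\Omc$ is an
$\Lmc(\Sigma)$ concept with the same extension as $T$ in every model of
$\Omc$. For $\Lmc=\mathrm{FO}$, it is a formula with one free variable.
An \emph{RE} for $a$ is a definition of $\{a\}$.

\subsection{Basic Properties}\label{sec:basic}

We use three elementary observations, all of which appear in some form
in~\cite{AMOW}.

\smallskip\noindent\textbf{(B1)}
The assertions $C(\tau)$ and $r(\tau_1,\tau_2)$ are equivalent to
$\top\sqsubseteq\exists u.(\{\tau\}\sqcap C)$ and
$\top\sqsubseteq\exists u.(\{\tau_1\}\sqcap\exists r.\{\tau_2\})$. We
treat them as abbreviations of these CIs.

\smallskip\noindent\textbf{(B2)}
The REs for $a$ over $\Sigma$ on total interpretations are the REs on
partial interpretations once $\top(b)$ is added to $\Omc$ for $b=a$ and
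for every individual name $b$ in $\Omc$ or $\Sigma$. In particular, the
two semantics agree if these names already denote w.r.t.~$\Omc$.

\smallskip\noindent\textbf{(B3)}
If $T$ is non-empty in every model of $\Omc$ and has an $\ELOud(\Sigma)$
definition $C$, then it has an $\ELOu(\Sigma)$ definition. Indeed, $C$ is
non-empty in every model, and hence so is each of its subconcepts,
including those under $\iota$. A non-empty $\{\iota D\}$ has the same
extension as $D$, so each $\{\iota D\}$ in $C$ can be replaced by $D$.

\smallskip
The following classical facts, in which all interpretations are total,
are the only results that we import.

\smallskip\noindent\textbf{(F1)}
Entailment of a CI by an ontology is in \ExpTime{} for
\ALCOu~\cite{PT} and in \PTime{} for \ELOu~\cite{BBL,Kr}.
(In~\cite{Kr}, the role $u$ is obtained from the axiom
$\top\times\top\sqsubseteq u$.) Satisfiability of finite sets of \ALC{}
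CIs is \ExpTime-hard~\cite{Sch}.

\smallskip\noindent\textbf{(F2)}
FO, which contains all our logics, is compact. Every interpretation has
an \emph{$\omega$-saturated} elementary extension. In it, a set of
formulas in one variable with finitely many parameters is realised
whenever its finite subsets are. By the projective Beth theorem, a
concept name $A$ has an $\mathrm{FO}(\Sigma)$ definition under $\Omc$ iff
$\Omc\cup\Omc'\models A\sqsubseteq A'$, where priming replaces each name
outside $\Sigma$ by a fresh copy. See~\cite{CK}.

\smallskip\noindent\textbf{(F3)}
Alternating exponential space equals \TwoExpTime~\cite{CKS}, and the
halting problem is undecidable.

\section{Reasoning in Free DLs}

Let $D$ be a concept, $N$ a concept name, and $o_1,o_2$ distinct
individual names that do not occur in $D$. Consider the axioms
\begin{equation}\label{eq:iota}
\begin{gathered}
 D\sqsubseteq\exists u.(\{o_1\}\sqcap D)\sqcap\exists u.(\{o_2\}\sqcap D),\\
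 N\equiv D\sqcap\exists u.(\{o_1\}\sqcap\{o_2\}),\qquad
 N\sqsubseteq\{o_1\}.
\end{gathered}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:iota}
A total interpretation satisfies $N\equiv\{\iota D\}$ iff it
satisfies~\eqref{eq:iota} for some choice of values for $o_1$ and $o_2$.
\end{lemma}
\begin{proof}
If $D$ is empty, both conditions say that $N$ is empty. Otherwise the
first axiom puts $o_1$ and $o_2$ in $D$. If they coincide, the other two
say that $N=D=\{o_1\}$. If they differ, then $|D|\geq2$ and the other two
say that $N$ is empty. In both cases $N=\{\iota D\}$. Conversely, choose
$o_1$ and $o_2$ in $D$, distinct if possible.\qed
\end{proof}

A \emph{classical instance} $(\Omc,T,\Sigma)$ consists of an \ALCOu{}
ontology, an \ALCOu{} concept, and a signature without individual names.
It is always read on total interpretations. A definition of $T$ may still
use $\iota$.

\begin{lemma}\label{lem:classical}
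Under either semantics, an \ALCOud{} ontology $\Omc$, a name $a$ and a
signature $\Sigma$ can be turned in polynomial time into a classical
instance $(\Omc^\circ,A,\Sigma^\circ)$, with $A$ a concept name of
$\Omc^\circ$, such that:
\begin{enumerate}
\item for $\Lmc\in\{\mathrm{FO},\ALCOud,\ELOud\}$, the name $a$ has an
$\Lmc(\Sigma)$ RE under $\Omc$ iff $A$ has an $\Lmc(\Sigma^\circ)$
definition under $\Omc^\circ$;
\item if $\Omc$ is in \ELOud, then $\Omc^\circ$ is in \ELOu;
\item if $a$ denotes w.r.t.~$\Omc$, then $A$ is non-empty in all models
of $\Omc^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (B2) we may start from the partial semantics. For every individual
name $b$ of the input, take a fresh concept name $A_b$. Substitute it for
$\{b\}$ in $\Omc$ and for $b$ in $\Sigma$, and then add
$A_b\sqsubseteq\{b\}$. Put $A=A_a$. Reading $A_b$ as the old $\{b\}$
turns total models of the new ontology into partial models of $\Omc$, and
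conversely. Definitions translate in both directions by the same
substitution. In FO, an atom $\alpha(b)$ becomes
$\exists y\,(A_b(y)\wedge\alpha(y))$, and $A_b(y)$ becomes $y=b$.

Now repeatedly replace an innermost $\{\iota D\}$ by a fresh name $N$ and
add~\eqref{eq:iota} with fresh $o_1,o_2$. By Lemma~\ref{lem:iota}, the
models stay the same apart from the fresh names. The added axioms are
$\iota$-free and are never rewritten, so the total growth is linear. They
are in \ELOu{} whenever $D$ is.\qed
\end{proof}

The same translation preserves entailment between concept names. With
(F1), it thus also yields the \ExpTime{} and \PTime{} upper bounds
of~\cite{AMOW} for reasoning in \ALCOud{} and \ELOud.

\section{Bisimulations and Definability}\label{sec:bisim}

It is convenient to describe a bisimulation by its quotient. Fix a
classical instance $(\Omc,T,\Sigma)$. A \emph{projection} from $\Imc$ to
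$\Mmc$ is a surjection $f\colon\Delta^\Imc\to\Delta^\Mmc$ such that, for
every $d\in\Delta^\Imc$:
\begin{itemize}
\item $d$ and $f(d)$ satisfy the same concept names of $\Sigma$;
\item for each role name $r\in\Sigma$, the function $f$ maps the
$r$-successors of $d$ onto the $r$-successors of $f(d)$.
\end{itemize}
These are the surjective bounded morphisms of modal logic. The sets
$f^{-1}(x)$ are the \emph{fibres} of $f$. A \emph{witness} consists of
models $\Imc_1,\Imc_2$ of $\Omc$ with projections $f_1,f_2$ to a common
interpretation $\Mmc$ such that:
\begin{description}
\item[(W1)] for all $x\in\Delta^\Mmc$, we have $|f_1^{-1}(x)|=1$ iff
$|f_2^{-1}(x)|=1$;
\item[(W2)] $f_1(d_1)=f_2(d_2)$ for some $d_1\in T^{\Imc_1}$ and
$d_2\in(\neg T)^{\Imc_2}$.
\end{description}
The next lemma is the joint consistency criterion of~\cite{AMOW} in this
form. Its proof, and those of all later lemmas, are in the appendix.

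\begin{lemma}\label{lem:witness}
$T$ has no $\ALCOud(\Sigma)$ definition under $\Omc$ iff there is a
witness.
\end{lemma}

\section{Existence of Referring Expressions}\label{sec:main}

The input to \emph{$(\Lmc,\Lmc_R)$ RE existence} is an $\Lmc$ ontology
$\Omc$, an individual name $a$ and a signature $\Sigma$. The question is
whether $a$ has an $\Lmc_R(\Sigma)$ RE under $\Omc$. We name only one
language when $\Lmc=\Lmc_R$.

\begin{theorem}[\cite{AMOW}]\label{thm:main}
The following hold for both partial and total interpretations.
\begin{enumerate}
\item $(\ALCOud,\mathrm{FO})$ RE existence is \ExpTime-complete.
\item $(\ELOud,\mathrm{FO})$ RE existence is in \PTime.
\item \ALCOud{} RE existence is \TwoExpTime-complete.
\item $(\ALCOud,\ELOud)$ RE existence is undecidable.
\item \ELOud{} RE existence is in \PTime{} if $a$ denotes w.r.t.~$\Omc$.
\end{enumerate}
\end{theorem}

\subsection{Points (1) and (2)}

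By Lemma~\ref{lem:classical} and Beth's theorem, each problem reduces in
polynomial time to one entailment test, in \ALCOu{} and \ELOu{}
respectively. So (F1) gives the upper bounds. For hardness, let $\Omc$ be
a set of \ALC{} CIs and $\Sigma=\emptyset$. If $\Omc$ is unsatisfiable,
then $x=x$ is an RE for $a$. Otherwise the disjoint union of two models
is a model in which $a$ can be given two different values, so $a$ has no
RE.

\subsection{Point (3): Upper Bound}

By Lemmas~\ref{lem:classical} and~\ref{lem:witness}, we must decide
whether a classical instance $(\Omc,T,\Sigma)$ has a witness. We
axiomatise the quotient $\Mmc$, labelling each element with the types
that occur in its two fibres.

Let $\Xi$ consist of the subconcepts of $\Omc$ and $T$, the concept names
in $\Sigma$, and one fresh concept name $K$. A \emph{type} is a set
$t\subseteq\Xi$ that, read as a truth assignment to $\Xi$, respects
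$\top$, $\neg$, $\sqcap$ and the CIs of $\Omc$. For $s$ a role name or
$u$, write $t\to_s t'$ if $C\in t'$ implies $\exists s.C\in t$ for all
$\exists s.C\in\Xi$. Put $\hat s=s$ if $s\in\Sigma$, and $\hat s=u$
otherwise.

For $i=1,2$, take fresh concept names $P^i_t$ for the types $t$, and
fresh individual names $b^i$ for the nominals $\{b\}\in\Xi$. The concept
$\One^i=\bigsqcup_t(P^i_t\sqcap\bigsqcap_{t'\neq t}\neg P^i_{t'})$ says
that exactly one $P^i_t$ holds. The ontology $\Omc^*$ has the following
axioms, for $i=1,2$.
\begin{align}
 \top&\sqsubseteq\textstyle\bigsqcup_t P^i_t\tag{S1}\\
 P^i_t&\sqsubseteq B\text{ if }B\in t,\quad
 P^i_t\sqsubseteq\neg B\text{ if }B\notin t&&(B\in\Sigma)\tag{S2}\\
 P^i_t&\sqsubseteq\forall r.\textstyle\bigsqcup_{t':\,t\to_r t'}P^i_{t'}
   &&(r\in\Sigma)\tag{S3}\\
 P^i_t&\sqsubseteq\exists\hat s.
   \textstyle\bigsqcup_{t':\,t\to_s t',\,C\in t'}P^i_{t'}
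   &&(\exists s.C\in t)\tag{S4}\\
 P^i_t&\sqsubseteq\forall u.\neg P^i_{t'}&&(t\not\to_u t')\tag{S5}\\
 \{b^i\}&\equiv\textstyle\bigsqcup_{t\ni\{b\}}P^i_t
   &&(\{b\}\in\Xi)\tag{S6}\\
 P^i_t&\sqsubseteq\neg P^i_{t'}
   &&(t\neq t'\text{ share a nominal})\tag{S7}\\
 \One^1&\equiv\One^2\tag{S8}\\
 \top&\sqsubseteq\exists u.\big((\textstyle\bigsqcup_{t\ni T}P^1_t)\sqcap
   (\bigsqcup_{t\not\ni T}P^2_t)\big)\tag{S9}
\end{align}
The name $K$ will mark one element of each fibre. A fibre is then a
singleton exactly when it realises one type, so (S8) expresses (W1).

\begin{lemma}\label{lem:upper}
There is a witness iff $\Omc^*$ is satisfiable on total interpretations.
\end{lemma}

Since $\Omc^*$ is an \ALCOu{} ontology computable in exponential time,
(F1) gives the \TwoExpTime{} upper bound.

\subsection{Point (3): Lower Bound}

Consider an alternating Turing machine on a circular tape of $2^n$ cells,
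with $n\geq1$ in unary. A configuration is a pair $c=(q,w)$, where $q$ is
a state and $w(k)$, for $k\in\mathbb Z_{2^n}$, is the symbol $k$ cells to
the right of the head. A transition $\theta=(q,\sigma,q',\sigma',m)$,
with $m=\pm1$, applies to $(q,w)$ if $w(0)=\sigma$. It yields
$c\theta=(q',w')$, where $w'(-m)=\sigma'$ and $w'(k-m)=w(k)$ for
$k\neq0$.

The \emph{rejecting} configurations form the least set that contains
every universal configuration with a successor in the set, and every
existential configuration with all successors in the set. Let $c_0$ have
the initial state $q_0$ and the blank $\beta$ in every cell. Deciding
whether $c_0$ is rejecting is \TwoExpTime-hard by (F3), since the finite
control can write an input word and \TwoExpTime{} is closed under
complement.

We use states and tape symbols as concept names, and \emph{transitions as
role names}. Concept names $B_0,\dots,B_{n-1}$ give each element a
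\emph{value} in $\mathbb Z_{2^n}$, and $Z=\bigsqcap_j\neg B_j$ says that
the value is $0$. The usual counter concept
\[
 \Add(s,m)=\bigsqcap_{j<n}
 \Big(\big((B_j\Leftrightarrow F_j)\sqcap\forall s.\neg B_j\big)\sqcup
 \big(\neg(B_j\Leftrightarrow F_j)\sqcap\forall s.B_j\big)\Big)
\]
says that every outgoing $s$-edge adds $m$ to the value. Here
$F_j=\bigsqcap_{l<j}B_l$ for $m=1$, and $F_j=\bigsqcap_{l<j}\neg B_l$ for
$m=-1$. Let $\Sigma$ consist of the states, the transitions and one more
role name $r$. The ontology $\Omc$ is
\begin{gather}
 r(a,a),\qquad
 \neg\{a\}\sqsubseteq\forall r.\neg\{a\}\sqcap\Add(r,1),\qquad
 \exists r.\top\sqsubseteq q_0\sqcap\beta,\tag{L1}\\
 \top\sqsubseteq\forall\theta.q'\sqcap\Add(\theta,-m),\qquad
 Z\sqsubseteq\forall\theta.\sigma',\qquad
 \neg Z\sqcap\lambda\sqsubseteq\forall\theta.\lambda,\tag{L2}\\
 Z\sqcap q\sqcap\sigma\sqsubseteq
 \begin{cases}
  \bigsqcap_\theta\exists\theta.\top&\text{if $q$ is universal,}\\
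  \bigsqcup_\theta\exists\theta.\top&\text{if $q$ is existential.}
 \end{cases}\tag{L3}
\end{gather}
We include (L2) for every transition $\theta=(q,\sigma,q',\sigma',m)$ and
tape symbol $\lambda$. We include (L3) for all $q$ and $\sigma$, with
$\theta$ ranging over the transitions that begin with $q,\sigma$.

In a witness, the loop at $a$ forces some fibre to contain elements of
all $2^n$ values. Each holds one cell, and because they share a fibre
they must all follow the same transitions.

\begin{lemma}\label{lem:lower}
$(\Omc,\{a\},\Sigma)$ has a witness iff $c_0$ is not rejecting.
\end{lemma}

By Lemma~\ref{lem:witness}, $a$ has an RE iff $c_0$ is rejecting. This
holds for both semantics by (B2), which completes Point~(3).

\subsection{Point (4)}

Let $\Gamma$ be an alphabet with a padding letter $\Box$, and let
${\cut}\notin\Gamma$. The \emph{track} $\tr(x)$ of a word
$x=x_1\cdots x_m\in\Gamma^*$ is the word $\cdots x_{m-4}x_{m-2}x_m$ with
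its leading $\Box$'s removed. A \emph{solution} of a language
$L\subseteq\Gamma^*\cut\Gamma^*$ is a word $x\cut y\in L$ with
$\tr(x)=\tr(xy)$.

\begin{lemma}\label{lem:track}
Given a nondeterministic finite automaton for a language
$L\subseteq\Gamma^*\cut\Gamma^*$, it is undecidable whether $L$ has a
solution.
\end{lemma}

Take such an automaton, with initial state $q_0$. Use its states and the
letters $\gamma\in\Gamma$ as concept names, together with fresh names
$A,E,G$. Let $\Sigma=\Gamma\cup\{A,E,r\}$, and let $\Omc$ be
\begin{gather}
 r(a,a),\qquad\{a\}\sqsubseteq A\sqcap\Box\sqcap q_0,\tag{U1}\\
 \begin{aligned}
  q&\sqsubseteq\exists r.(\gamma\sqcap q')
    &&\text{for each transition }q\xrightarrow{\gamma}q',\\
  q&\sqsubseteq E\sqcup q'
    &&\text{for each transition }q\xrightarrow{\cut}q',\\
  q&\sqsubseteq E&&\text{for each final state }q,
 \end{aligned}\tag{U2}\\
 \gamma\sqcap(E\sqcup\exists r.\exists r.G)\sqsubseteq G
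 \quad(\gamma\in\Gamma),\qquad
 A\sqcap G\sqsubseteq\{a\}.\tag{U3}
\end{gather}
For each $x\cut y\in L$, the axioms (U2) create a path from $a$ to $E$
that spells $x$ or $xy$. By (U3), a concept can identify $a$ by naming
every second letter of such a path. One concept fits both paths when
their tracks agree, since the loop at $a$ absorbs the difference in
length.

\begin{lemma}\label{lem:undec}
$L$ has a solution iff $a$ has an $\ELOud(\Sigma)$ RE under $\Omc$.
\end{lemma}

Again (B2) applies, so Point~(4) holds for both semantics.

\subsection{Point (5)}

Lemma~\ref{lem:classical} gives a classical instance $(\Omc,A,\Sigma)$ in
which $\Omc$ is in \ELOu{} and $A$ is non-empty in every model. By (B3),
it suffices to look for an $\ELOu(\Sigma)$ definition. If $\Omc$ is
unsatisfiable, then $\top$ is one, so assume that $\Omc$ is satisfiable.

We use the diagram test of~\cite{AMOW}, but read the diagram directly off
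classical entailments. Write $C\leq D$ for $\Omc\models C\sqsubseteq D$.
Let $\Fmc$ be the set of subconcepts $D$ of $\Omc$ with
$\top\leq\exists u.D$, where concepts equivalent under $\Omc$ are
identified. Note that $A\in\Fmc$. Take fresh concept names $X_D$, and let
$\Dmc$ consist of the following CIs, for $D,D'\in\Fmc$:
\begin{align*}
 X_D&\sqsubseteq B&&\text{if $B\in\Sigma$ and $D\leq B$},\\
 X_D&\sqsubseteq\exists s.X_{D'}
   &&\text{if $s\in\Sigma\cup\{u\}$ and $D\leq\exists s.D'$}.
\end{align*}

\begin{lemma}\label{lem:el}
$A$ has an $\ELOu(\Sigma)$ definition under $\Omc$ iff
$\Omc\cup\Dmc\models X_A\sqsubseteq A$.
\end{lemma}

The whole procedure makes polynomially many \ELOu{} entailment tests of
polynomial size. With (F1), this proves Point~(5) and
Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

Theorem~\ref{thm:main} is due to Artale et al.~\cite{AMOW}, and we know
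of no other proof of it. From their paper we keep (B1)--(B3), the
replacement of non-denoting names by concept names, the use of Beth's
theorem, the criterion behind Lemma~\ref{lem:witness}, and the diagram
test. They eliminate descriptions from \ALCOud{} using one fresh name and
a universal restriction, and such reductions are extended to modal DLs
in~\cite{AKMW}. Their translation leaves \ELOu, and for \ELOud{} they
develop a calculus with eleven rules. We have not found the two-name
translation of Lemma~\ref{lem:iota} in the literature.

Pairs of sets of types, or \emph{mosaics}, were used by Artale, Jung,
Mazzullo, Ozaki and Wolter~\cite{AJMOW} to decide the existence of
definitions in \ALCOu. The labels of an element in a model of $\Omc^*$
form such a mosaic. The difference is that we leave the search for a
coherent set of mosaics to a classical reasoner, and that (S8) replaces
the case analysis for descriptions in~\cite{AMOW}. Recent work extends
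mosaic elimination in order to compute interpolants~\cite{JKW}, which we
do not attempt.

The lower bound of~\cite{AJMOW} is the source of two ideas in ours:
a loop at a nominal yields exponentially many bisimilar elements, and
each of these can be made responsible for one tape cell. That proof
writes out configurations along paths of exponential length and needs
further counters to compare them. Ours has no such paths and one counter.

Botoeva, Lutz, Ryzhikov, Wolter and Zakharyaschev~\cite{BLRWZ} reduce a
tiling problem to query entailment between knowledge bases. Their
construction is the basis of Point~(4) in~\cite{AMOW}; a related
undecidability result for separating examples is in~\cite{FJLPW}. We owe
to it the idea of using a disjunction to make one path query match in two
shifted positions. We need neither the tiling nor the two relativised
ontologies used in~\cite{AMOW}.

Finally, Fortin, Konev and Wolter~\cite{FKW} decide the existence of
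definitions in polynomial time for classical extensions of \EL. Their
result could replace Lemma~\ref{lem:el}. We prove that lemma directly,
using the standard canonical model in the style of~\cite{BBL}.

\section{Discussion}

Every upper bound in Theorem~\ref{thm:main} is now a reduction to
classical reasoning. The ontologies for the lower bounds in Points~(3)
and~(4) are in \ALCO{} and have a single individual name. We have not
addressed the question, left open in~\cite{AMOW}, of \ELOud{} RE
existence for names that need not denote. Lemma~\ref{lem:classical} still
removes all descriptions from the ontology in that case, but (B3) no
longer removes them from the RE.

\appendix
\section*{Appendix}

All interpretations below are total.

\subsection*{Proofs for Section~\ref{sec:bisim}}

\paragraph{Proof of Lemma~\ref{lem:witness}.}
In this proof, $C$ ranges over $\ALCOud(\Sigma)$ concepts.

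$(\Leftarrow)$ Given a witness, we find by induction a set
$X_C\subseteq\Delta^\Mmc$ with $C^{\Imc_i}=f_i^{-1}(X_C)$ for both $i$.
Concept names and $\exists r$ are covered by the definition of a
projection, $\exists u$ by surjectivity, and the Boolean cases are
immediate. For $\{\iota C\}$, the set $C^{\Imc_i}$ is a singleton iff
$X_C=\{x\}$ for some $x$ with $|f_i^{-1}(x)|=1$. By (W1), this condition
does not depend on $i$. Put $X_{\{\iota C\}}=X_C$ if it holds, and
$X_{\{\iota C\}}=\emptyset$ otherwise. It follows that no $C$
distinguishes the elements $d_1,d_2$ of (W2), so no $C$ defines $T$.

$(\Rightarrow)$ The set $\Phi=\{C\mid\Omc\models T\sqsubseteq C\}$ is
closed under conjunction and contains no definition of $T$. By
compactness, some model $\Imc_2$ of $\Omc$ has an element
$d_2\notin T^{\Imc_2}$ satisfying $\Phi$. Each $C$ true at $d_2$ is
satisfiable together with $T$ in a model of $\Omc$, since otherwise
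$\neg C\in\Phi$. By compactness again, some model $\Imc_1$ of $\Omc$ has
an element $d_1\in T^{\Imc_1}$ satisfying the same concepts $C$ as $d_2$.
We may take both models $\omega$-saturated.

Put $f_i(d)=\{C\mid d\in C^{\Imc_i}\}$, so that (W2) holds. If $p$ is in
the image of one $f_i$, then $d_1$ and $d_2$ both satisfy $\exists u.C$
for all $C\in p$. By saturation, $p$ is in the image of the other. Let
$\Delta^\Mmc$ be this common image, and for $B,r\in\Sigma$ put
\[
 B^\Mmc=\{p\mid B\in p\},\qquad
 r^\Mmc=\{(p,p')\mid\exists r.C\in p\text{ for all }C\in p'\}.
\]
Then $f_i$ maps the $r$-successors of $d$ into those of $f_i(d)$, and
onto them by saturation. So $f_i$ is a projection.

For (W1), let $p=f_i(d)$. If $p$ contains a concept $\{\iota C\}$, then
$f_i^{-1}(p)=\{d\}$. If it does not, each $C\in p$ also holds at an
element other than $d$. By saturation, one such element satisfies all of
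$p$, so $|f_i^{-1}(p)|\geq2$. Which case applies depends only on $p$.\qed

\subsection*{Proofs for Section~\ref{sec:main}}

\paragraph{Proof of Lemma~\ref{lem:upper}.}
$(\Rightarrow)$ Take a witness. Since $K$ is fresh, we may let
$K^{\Imc_i}$ contain exactly one element of each fibre of $f_i$. For
$d\in\Delta^{\Imc_i}$, let $\tp(d)=\{C\in\Xi\mid d\in C^{\Imc_i}\}$. This
is a type, and $(d,d')\in s^{\Imc_i}$ implies $\tp(d)\to_s\tp(d')$.
Expand $\Mmc$ by
\[
 (P^i_t)^\Mmc=\{f_i(d)\mid\tp(d)=t\},\qquad
 (b^i)^\Mmc=f_i(b^{\Imc_i}).
\]
Axioms (S1)--(S4) hold because $f_i$ is a projection, and (S5) because
$u$ links any two elements. Axioms (S6) and (S7) hold because each
nominal is true at exactly one element. By the choice of $K$, the concept
$\One^i$ holds at $x$ iff $|f_i^{-1}(x)|=1$, so (W1) gives (S8). Finally,
(W2) gives (S9).

$(\Leftarrow)$ Let $\Mmc\models\Omc^*$. Define $\Imc_i$ on the domain
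$\{(x,t)\mid x\in(P^i_t)^\Mmc\}$ by
\begin{align*}
 (x,t)\in B^{\Imc_i}&\iff B\in t,\\
 ((x,t),(x',t'))\in s^{\Imc_i}&\iff
 t\to_s t'\text{ and }(x,x')\in\hat s^{\Mmc}.
\end{align*}
By (S5), the second line gives the full relation for $s=u$, as it must.
For $\{b\}\in\Xi$, axioms (S6) and (S7) give exactly one pair $(x,t)$
with $\{b\}\in t$, which we take as $b^{\Imc_i}$. Other individual names
are interpreted arbitrarily.

By induction, $C\in\Xi$ holds at $(x,t)$ iff $C\in t$. The only
non-trivial case is $\exists s.C$, where one direction is the definition
of $\to_s$ and the other is (S4). Since types respect the CIs,
$\Imc_i\models\Omc$. The map $f_i(x,t)=x$ is a projection by (S1)--(S3)
and the definition of $r^{\Imc_i}$. Axioms (S8) and (S9) give (W1) and
(W2).\qed

\paragraph{Proof of Lemma~\ref{lem:lower}.}
$(\Rightarrow)$ Take a witness; all fibres below are those of $f_2$. Say
that a fibre \emph{stores} $(q,w)$ if, for each $k\in\mathbb Z_{2^n}$, it
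has an element of value $k$ that satisfies $q\sqcap w(k)$.

The element $f_1(a^{\Imc_1})=f_2(d_2)$ has an $r$-loop in $\Mmc$. Hence
every element of the fibre of $d_2$ has an $r$-successor in that fibre,
and an infinite $r$-path from $d_2$ stays inside it. As
$d_2\neq a^{\Imc_2}$, the axioms (L1) ensure that this path avoids
$a^{\Imc_2}$, runs through all values, and satisfies $q_0\sqcap\beta$
throughout. So $c_0$ is stored.

Suppose that a fibre stores $c$, that $\theta$ applies to $c$, and that
some element of the fibre has a $\theta$-successor $e$. As $f_2$ is a
projection, \emph{every} element of the fibre has a $\theta$-successor in
the fibre of $e$. By (L2), the fibre of $e$ stores $c\theta$.

Now apply (L3) to the element that holds cell $0$. It follows that all
successors of a stored universal configuration are stored, and that some
successor of a stored existential configuration is stored. By induction
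on the definition of rejecting, no rejecting configuration is stored.
Thus $c_0$ is not rejecting.

$(\Leftarrow)$ Let $\Mmc$ consist of the non-rejecting configurations,
each labelled with its state. It has a $\theta$-edge from $c$ to
$c\theta$ whenever $\theta$ applies to $c$ and both are in $\Mmc$. Its
only $r$-edge is a loop at $c_0$.

Define $\Imc$ on $\Delta^\Mmc\times\mathbb Z_{2^n}$ as follows. For
$c=(q,w)$, the element $(c,k)$ has value $k$ and satisfies $q$, $w(k)$,
and no other state or tape symbol. If $(c,c\theta)\in\theta^\Mmc$ and
$\theta$ has move $m$, there is a $\theta$-edge from $(c,k)$ to
$(c\theta,k-m)$. There is an $r$-edge from $(c_0,k)$ to $(c_0,k+1)$.
Finally, add a new element $a^\Imc$ with the same concept names and
$\theta$-successors as $(c_0,0)$, and with itself as its only
$r$-successor.

Then (L1) and (L2) hold by construction. Axiom (L3) holds because a
non-rejecting configuration has only non-rejecting successors if it is
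universal, and at least one if it is existential. The map $f$ with
$f(c,k)=c$ and $f(a^\Imc)=c_0$ is a projection. Take
$\Imc_1=\Imc_2=\Imc$ and $f_1=f_2=f$. Then (W1) is trivial, and (W2)
holds with $d_1=a^\Imc$ and $d_2=(c_0,0)$.\qed

\paragraph{Proof of Lemma~\ref{lem:track}.}
Take a deterministic Turing machine with a one-way infinite tape whose
initial state is not halting. Write configurations as words in the usual
way, with any number of trailing blanks and a final letter $\#$ that
occurs nowhere else. The letter $\Box$ does not occur in them. For words
of equal length, let $v\bowtie v'=v_1v'_1v_2v'_2\cdots$. Let $L$ consist
of all $x\cut y$ such that $|y|$ is odd and
\[
 x=(\Box^{|d_0|}\bowtie d_0)\,(c_0\bowtie d_1)\cdots
   (c_{k-1}\bowtie d_k),\qquad k\geq1,
\]
where $d_0$ is an initial configuration on the empty input, $d_k$ is
halting, and each $d_{i+1}$ is the successor, of the same length, of the
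configuration $c_i$. A machine step is a local change, so $L$ is regular
and an automaton for it can be computed. We have
\[
 \tr(x)=d_0d_1\cdots d_k,\qquad
 \tr(xy)=c_0c_1\cdots c_{k-1}\,y_1y_3\cdots y_{|y|}.
\]
Because of the markers $\#$, some $y$ makes these words equal iff
$c_i=d_i$ for all $i<k$. In that case $d_0,\dots,d_k$ is a halting run.
Conversely, a halting run, padded to a common length, gives such an $x$.
So $L$ has a solution iff the machine halts on the empty input.\qed

\paragraph{Proof of Lemma~\ref{lem:undec}.}
For non-empty words $z$ over $\Gamma$, define $\EL(\Sigma)$ concepts by
\[
 C_\gamma=\gamma\sqcap E,\qquad
 C_{\gamma z}=\gamma\sqcap\exists r.\exists r.C_z .
\]
Thus $C_z$ asks for an $r$-path of $2|z|-1$ nodes that ends in $E$ and
carries the letters of $z$ at its odd positions. In any interpretation,
the union of all $C_z$ is the least set $G$ satisfying the first scheme
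in (U3).

$(\Rightarrow)$ Let $x\cut y$ be a solution, and put
$z=\Box^{|xy|+1}\tr(x)$. In any model of $\Omc$, start at $a$ and follow
an accepting run on $x\cut y$ using (U2). This gives an $r$-path that
ends in $E$ and whose nodes after $a$ spell either $x$ or $xy$. Prefix it
with turns of the loop at $a$, which satisfies $\Box$, until it has
$2|z|-1$ nodes. Since $\tr(x)=\tr(xy)$, its odd positions spell $z$ in
either case. So $\Omc\models\{a\}\sqsubseteq A\sqcap C_z$, and (U3) gives
the converse inclusion.

$(\Leftarrow)$ Suppose that $L$ has no solution. For $w\in\Gamma^*$,
define $\Imc_w$ on the tree $\Gamma^*$ as follows.
\begin{itemize}
\item The name $a$ denotes the empty word $\varepsilon$. The $r$-edges
are $(\varepsilon,\varepsilon)$ and all $(v,v\gamma)$.
\item The only letter true at $v\gamma$ is $\gamma$, and the only letter
true at $\varepsilon$ is $\Box$.
\item $A$ holds only at $\varepsilon$, $G$ holds everywhere, and $E$
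holds at $v$ iff $\tr(v)\neq w$.
\item A state $q$ holds at $v$ iff the automaton can reach $q$ on a word
obtained from $v$ by inserting zero or more letters $\cut$, each at the
end of a prefix of $v$ with track $w$.
\end{itemize}
Clearly (U1), (U3) and the first line of (U2) hold. The second line holds
because $\cut$ may be appended at any $v$ outside $E$. If a final state
holds at $v$, then $v=xy$ for some $x\cut y\in L$ with $\tr(x)=w$. This
is not a solution, so $\tr(v)\neq w$ and $v$ is in $E$. Hence
$\Imc_w\models\Omc$.

Each concept $A\sqcap C_z$ is empty in some $\Imc_w$. Indeed, let $w$ be
$z$ without its leading $\Box$'s. A path for $C_z$ from $\varepsilon$
would end in a word with track $w$, and such a word is not in $E$.

Now assume that $C$ is an RE for $a$. By (B3) we may take it
$\iota$-free. It contains no nominal, by the choice of $\Sigma$, and no
$\bot$, since it is non-empty in $\Imc_\varepsilon$. So $C$ is a
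conjunctive query. Let $\Jmc$ be the $\Sigma$-structure whose elements
are the variables of this query and whose facts are its atoms. Then $C$
is non-empty in $\Jmc$. As $C$ is non-empty in every $\Imc_w$, there is a
homomorphism from $\Jmc$ to every $\Imc_w$. Hence all concepts
$A\sqcap C_z$ are empty in $\Jmc$.

Interpret the states as empty in $\Jmc$, and $G$ as the union of all
$C_z$. Then $A\sqcap G$ is empty in $\Jmc$, so the disjoint union of
$\Imc_\varepsilon$ and $\Jmc$ is a model of $\Omc$. In it, $C$ holds at
an element of $\Jmc$, which is not $a$. This is a contradiction.\qed

\paragraph{Proof of Lemma~\ref{lem:el}.}
$(\Rightarrow)$ Define an interpretation $\Cmc$ with domain $\Fmc$ by
\[
 B^\Cmc=\{D\mid D\leq B\},\qquad
 s^\Cmc=\{(D,D')\mid D\leq\exists s.D'\}.
\]
For $s=u$ this is the full relation, by the definition of $\Fmc$. An
individual name $b$ of $\Omc$ denotes the element $\{b\}\in\Fmc$. Other
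individual names are interpreted arbitrarily.

We show by induction that $D\in C^\Cmc$ iff $D\leq C$, for all $D\in\Fmc$
and subconcepts $C$ of $\Omc$. The cases of $\top$, concept names and
$\sqcap$ are immediate. Since $\Omc$ has a model and $D$ is non-empty in
every model, $D\leq\bot$ fails, and $D\leq\{b\}$ holds iff $D$ is
equivalent to $\{b\}$. If $D\leq\exists s.C$, then $C\in\Fmc$ is an
$s$-successor of $D$, and it satisfies $C$ by induction. Conversely, if
$D$ has an $s$-successor $D'\in C^\Cmc$, then
$D\leq\exists s.D'\leq\exists s.C$. This proves the claim. It follows
that $\Cmc\models\Omc$ and $A\in A^\Cmc$.

The CIs of $\Dmc$ list the $\Sigma$-labels, $\Sigma$-edges and $u$-edges
of $\Cmc$. So, by induction on $\ELOu(\Sigma)$ concepts $C$, which
contain no nominals, $D\in C^\Cmc$ implies $\Dmc\models X_D\sqsubseteq C$.
If $C$ defines $A$, then $A\in C^\Cmc$. Thus
$\Dmc\models X_A\sqsubseteq C$, while $\Omc\models C\sqsubseteq A$.

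$(\Leftarrow)$ Suppose that $A$ has no definition. For $D\in\Fmc$, let
$\Phi_D$ be the set of $\ELOu(\Sigma)$ concepts $C$ with $D\leq C$. It is
closed under conjunction. By (F2), some $\omega$-saturated model $\Jmc$
of $\Omc$ has an element $e\notin A^\Jmc$ that satisfies $\Phi_A$.
Interpret each $X_D$ as the set of elements satisfying $\Phi_D$.

The CIs $X_D\sqsubseteq B$ of $\Dmc$ then hold. For a CI
$X_D\sqsubseteq\exists s.X_{D'}$ of $\Dmc$, we have
$\exists s.C\in\Phi_D$ for all $C\in\Phi_{D'}$. By saturation, each
element of $X_D$ has an $s$-successor in $X_{D'}$. So
$\Jmc\models\Omc\cup\Dmc$, and $e$ satisfies $X_A$ but not $A$.\qed

\end{document}
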